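# A short proof of the spacetime positive mass theorem in dimensions less than eight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the inequality $E\ge|P|$ of Eichmair, Huang, Lee and Schoen. If $E<|P|$, an explicit cutoff and the Poincaré inequality turn the data into a compact band with strictly trapping boundary conditions and strict dominant energy condition. A closed stable marginally outer trapped surface in the band then gives a contradiction. The proof uses no density theorem, no boost, and no elliptic equation on a noncompact manifold.

## 1. Introduction

### The theorem

*Initial data* on a smooth $n$-manifold consist of a $C^2$ metric $g$ and a $C^1$ symmetric 2-tensor $k$. Put
$$\pi=k-(\operatorname{tr}k)g,\qquad \mu=\tfrac12\big(R_g-|k|^2+(\operatorname{tr}k)^2\big),\qquad J=\operatorname{div}\pi .$$
Let $M$ be connected and without boundary. Data on $M$ are *asymptotically flat* if the complement of a compact set is identified with the exterior of a ball in $\mathbb R^n$ and
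$$g-\delta\in W^{2,p}_{-q},\qquad k\in W^{1,p}_{-1-q},\qquad \mu,J\in L^1,$$
for some $p>n$ and $\frac{n-2}2<q<n-2$. Here $r=|x|$, and $f\in W^{l,p}_{-s}$ means that $r^{s+|I|}\partial^If\in L^p(r^{-n}dx)$ for $|I|\le l$. Morrey's inequality gives
$$|g-\delta|+r|\partial g|+r|k|=O(r^{-q}).\tag{1}$$
Let $c_n=(n-1)|S^{n-1}|$ and $U(g)_j=\frac12\sum_i(\partial_ig_{ij}-\partial_jg_{ii})$. The ADM energy and momentum are defined by the Euclidean integrals
$$c_nE=\lim_{\lambda\to\infty}\int_{r=\lambda}U(g)\cdot\frac xr,\qquad c_nP_i=\lim_{\lambda\to\infty}\int_{r=\lambda}\sum_j\pi_{ij}\frac{x^j}r .$$

**Theorem 1** (Eichmair–Huang–Lee–Schoen [EHLS]). *If $3\le n\le7$ and $(M,g,k)$ is asymptotically flat with $\mu\ge|J|$, then $E\ge|P|$.*

The statement in [EHLS] also assumes $(g,k)\in C^{2,\alpha}_{\rm loc}\times C^{1,\alpha}_{\rm loc}$ and $\mu,J\in C^{0,\alpha}_{-n-q_0}$ with $q_0>0$. We do not need these assumptions.

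### Known proofs

Witten's proof [W] covers spin manifolds, and that of Hirsch, Kazaras and Khuri [HKK] covers $n=3$. I know of three routes to the general statement.

1. The proof in [EHLS] begins with a *density theorem*, which produces harmonic asymptotics. It rests on weighted Fredholm theory, unique continuation and the inverse function theorem for the constraint map. The proof then solves a family of Plateau problems for marginally outer trapped surfaces (MOTS), selects a special height, and analyses a noncompact limit.

2. One can use the density theorem to make the end vacuum, evolve it by the Einstein equations, and boost to a slice with $E<0$ using [CO]. The positive energy theorem of Schoen–Yau [SY2] and Eichmair [E3] then applies; see the last remark of [EHLS]. Brendle and Wang [BW] extended the positive energy theorem to all dimensions. Hirsch, Khuri, Lesourd and Zhang [HKLZ] obtain $E\ge|P|$ in all dimensions, again using density and a boost.

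3. Lohkamp [L] uses the density theorem, a boost, and a superposition of two copies with opposite momenta to make the data Euclidean near infinity. This reduces the theorem to a compact problem. Eichmair, Galloway and Mendes [EGM] gave a simple treatment of that problem for $n\le7$.

### What is new

We reach a compact problem directly. Consider data on a compact manifold $N$ whose boundary components are divided into two sets $\partial_+N$ and $\partial_-N$. Let $\nu$ be the outward unit normal, let $H=\operatorname{div}_{\partial N}\nu$, and put
$$\beta=H\pm\operatorname{tr}_{\partial N}k\quad\text{on }\partial_\pm N .$$
Call the data **strict** if they are smooth, $\mu>|J|$ on $N$, and $\beta>0$ on $\partial N$. Write $M_\lambda$ for the compact region of $M$ bounded by $\{r=\lambda\}$.

**Theorem 2.** *Let $n\ge3$, and let $(M,g,k)$ be asymptotically flat with $\mu\ge|J|$ and $E<|P|$. For large $\lambda$, let $N$ be obtained from $T^{n-1}\times[-2,2]$ by replacing an interior ball with $M_\lambda$, and let $\partial_\pm N=T^{n-1}\times\{\pm2\}$. Then $N$ carries strict data.*

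The elementary proof of Theorem 2, in Sections 2 and 3, is the contribution of this paper. The idea is to keep the momentum and let it leave through $\partial N$. We cut off $g$ and $\pi$, and cancel the resulting error in $J$ by integrating along coordinate lines. This creates total energy $-c_nE$ in the cutoff region and makes the integral of $\beta$ equal to $c_n|P|$, up to small errors. Neither term has a pointwise sign. But their sum is positive, so the Poincaré inequality makes a certain first eigenvalue positive. A conformal change by the eigenfunction then gives the pointwise signs.

Section 4 reproves the known fact that $N$ carries no strict data when $n\le7$. Beyond textbook material, the whole paper uses one outside result: the existence of a closed stable MOTS between two barriers (Theorem A). That result involves no energy condition and no asymptotics, and [EHLS] uses its Plateau version. No form of the positive mass or positive energy theorem is assumed.

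## 2. Two conformal changes

In any dimension $n\ge2$, the data $(\tilde g,\tilde k)=(e^{2f}g,e^fk)$ satisfy the standard formulas
$$e^{2f}\tilde\mu=\mu-(n-1)\Big(\Delta f+\tfrac{n-2}2|\nabla f|^2\Big),\qquad e^f\tilde J=J+(n-1)k(\nabla f,\cdot),\qquad e^f\tilde\beta=\beta+(n-1)\partial_\nu f.\tag{2}$$
Hence
$$e^{2f}\big(\tilde\mu-|\tilde J|_{\tilde g}\big)\ \ge\ \mu-|J|-(n-1)\Big(\Delta f+|k||\nabla f|+\tfrac{n-2}2|\nabla f|^2\Big).\tag{3}$$

**Lemma 3.** *Let $(N,g,k)$ be compact and connected, of dimension $n\ge2$, with possibly empty boundary. Let $0<b\le1$ and $V=\mu-|J|-b|k|^2$. Suppose that*
$$Q(u):=\int_N\big(b|\nabla u|^2+Vu^2\big)+\int_{\partial N}\beta u^2>0\qquad\text{for all nonzero }u\in H^1(N).$$
*Then $N$ carries strict data. If $k=0$, the new data also have $k=0$.*

*Proof.* The maps $H^1(N)\to L^2(N)$ and $H^1(N)\to L^2(\partial N)$ are compact, so $Q(u)\ge c\|u\|_{H^1}^2$ for some $c>0$. Such a bound survives $C^0$-small changes of $g$, $V$ and $\beta$. We may therefore assume that $g$ and $k$ are smooth, and choose smooth functions $V'<V$ and $\beta'<\beta$ for which the form is still positive. Its first eigenfunction $u$ is smooth and positive on $N$, and satisfies
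$$-b\Delta u+V'u>0\ \text{ on }N,\qquad b\,\partial_\nu u+\beta'u=0\ \text{ on }\partial N.$$
Take $f=\frac b{n-1}\log u$ and write $X=\nabla\log u$. Since $b\le1$, the right side of (3) is at least
$$\mu-|J|-b\frac{\Delta u}u+b|X|^2-b|k||X|-\frac b2|X|^2\ \ge\ V-b\frac{\Delta u}u\ >\ 0 .$$
Also $e^f\tilde\beta=\beta-\beta'>0$. ∎

**Lemma 4.** *In proving Theorem 2 we may assume that $\mu-|J|>b|k|^2$ on $M$, for some constant $b\in(0,1]$.*

*Proof.* Put $D\psi=\Delta\psi-|k||\nabla\psi|$. Then $D(\psi+\psi')\ge D\psi+D\psi'$, and $D(G\circ\psi)\ge G'(\psi)D\psi$ whenever $G$ is smooth, convex and nondecreasing. We construct a function $\psi$ with $D\psi>0$ on $M$.

Let $\psi_0=r^{-2q}-r^{2-n}$. By (1),
$$D\psi_0=2q(2q+2-n)\,r^{-2q-2}+O(r^{-n-q}).$$
The first term is positive because $2q>n-2$, and it dominates because $q<n-2$. Fix $\rho$ so large that $D\psi_0>0$ and $\partial_r\psi_0>0$ for $r\ge\rho$. Choose $G$ as above, constant for $s\le\psi_0(2\rho)$ and with $G(s)=s$ for $s\ge\psi_0(3\rho)$. Then $\psi_1=G\circ\psi_0$ extends by a constant over $M_\rho$. It satisfies $D\psi_1\ge0$ on $M$ and $D\psi_1>0$ for $r\ge3\rho$.

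Next solve $\Delta v=1$ in $M_{4\rho}$ with zero boundary values. If $4\Lambda>\sup|k|^2$, then
$$D(e^{\Lambda v})=\Lambda e^{\Lambda v}\big(1+\Lambda|\nabla v|^2-|k||\nabla v|\big)>0 .$$
Let $\psi_2$ be a compactly supported $C^2$ function equal to $e^{\Lambda v}$ on $M_{3\rho}$. For small $\tau>0$, the function $\psi=\psi_1+\tau\psi_2$ has $D\psi>0$ everywhere and equals $\psi_0$ near infinity. Since $|k|^2+|\nabla\psi|^2=O(r^{-2q-2})$, there is $c>0$ such that
$$D\psi>c\,\big(|k|^2+|\nabla\psi|^2\big)\quad\text{on }M.$$

Apply (3) with $f=-t\psi$, where $0<(n-2)t\le2c$. This gives
$$\tilde\mu-|\tilde J|_{\tilde g}>(n-1)tc\,e^{-2f}|k|_g^2=(n-1)tc\,|\tilde k|^2_{\tilde g}.$$
Near infinity $f=t(r^{2-n}-r^{-2q})$, so the new data lie in the same weighted spaces. The extra terms in $\tilde\mu$ and $\tilde J$ in (2) are $O(r^{-2q-2})$, hence integrable. Finally,
$$U(\tilde g)=U(g)-(n-1)\,\partial f+o(r^{1-n}),\qquad \tilde\pi=e^f\pi=\pi+o(r^{1-n}).$$
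Thus $\tilde E=E+(n-2)t$ and $\tilde P=P$. Take $t$ so small that $\tilde E<|\tilde P|$ and $b:=(n-1)tc\le1$. ∎

## 3. Proof of Theorem 2

Fix the data and the constant $b$ given by Lemma 4. Rotate the coordinates so that
$$P=-|P|\,\xi,\qquad \xi=\tfrac1{\sqrt n}(1,\dots,1).$$
Every coordinate axis is then transverse to the planes $x\cdot\xi=\text{const}$. We write $\operatorname{div}_0$ for the Euclidean divergence.

### Step 1. Rescaling

Replace $(g,k)$ by $(\lambda^{-2}g,\lambda^{-1}k)$ and $x$ by $x/\lambda$, keeping the same letters. The region $M_\lambda$ is now bounded by the unit sphere. The inequality $\mu-|J|>b|k|^2$ is scale invariant. Put
$$\eta=\lambda^{-q},\qquad\varepsilon=\lambda^{2-n},\qquad\text{so that}\qquad\eta^2=o(\varepsilon).$$
From now on $O$ and $o$ refer to $\lambda\to\infty$, and constants $C$ are independent of $\lambda$.

On the annulus $A=\{1\le|x|\le2\}$, the decay assumptions and the integrability of $J$ give
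$$\|g-\delta\|_{W^{2,p}(A)}+\|\pi\|_{W^{1,p}(A)}=O(\eta),\qquad\|J\|_{L^1(A)}=o(\varepsilon).\tag{4}$$
The definitions of $E$ and $P$ give
$$\int_{|x|=1}U(g)\cdot x=c_nE\,\varepsilon+o(\varepsilon),\qquad\int_{|x|=1}\pi(\xi,x)=-c_n|P|\,\varepsilon+o(\varepsilon).\tag{5}$$

### Step 2. The cutoff

Fix a smooth function $0\le\chi\le1$ that equals $1$ near $\{|x|\le1\}$ and has compact support in $\{|x|<2\}$. Let $Z_i=\sum_j\pi_{ij}\partial_j\chi$, extended by zero from $A$ to $\mathbb R^n$. Define a **diagonal** $C^1$ tensor $\sigma$ on $\mathbb R^n$ by
$$\sigma_{ii}(x)=-\int_0^{x^i}Z_i(x^1,\dots,x^{i-1},s,x^{i+1},\dots,x^n)\,ds .$$
It has four properties.

* We have $\operatorname{div}_0\sigma=-Z$.
* It vanishes near $\{|x|\le1\}$, since every point of the segment of integration has norm at most $|x|$.
* The entry $\sigma_{ii}(x)$ vanishes unless $x$ is within distance $2$ of the $i$-th axis. If such a point also has $|x\cdot\xi|\le2$, then $|x^i|\le4\sqrt n$, and so $|x|\le4\sqrt n+2<4n$.
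* On any fixed bounded set, $\|\sigma\|_{W^{1,p}}\le C\|Z\|_{W^{1,p}}=O(\eta)$. This follows by differentiating the integral and applying Hölder's inequality and Fubini's theorem.

For $|x|\ge1$ put
$$\hat g=\delta+\chi(g-\delta),\qquad\hat\pi=\chi\pi+\sigma,\qquad\hat k=\hat\pi-\tfrac1{n-1}(\operatorname{tr}_{\hat g}\hat\pi)\,\hat g .$$
Then $\hat\pi$ is the momentum tensor of $(\hat g,\hat k)$, and
$$\operatorname{div}_0\hat\pi=\chi\operatorname{div}_0\pi.\tag{6}$$

Consider the box $[-4n,4n]^{n-1}\times[-2,2]$ with respect to an orthonormal basis whose last vector is $\xi$. Near its lateral faces $(\hat g,\hat k)=(\delta,0)$. We identify opposite lateral faces to obtain $T^{n-1}\times[-2,2]$, and let $\Omega$ be this manifold minus the open unit ball. It is connected and independent of $\lambda$.

Near the unit sphere $(\hat g,\hat k)=(g,k)$. So $(\hat g,\hat k)$ extends by $(g,k)$ to data on
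$$N=M_\lambda\cup\Omega .$$
Let $V$, $\beta$ and $Q$ be the quantities of Lemma 3 for these data. It suffices to prove that $Q$ is positive when $\lambda$ is large.

### Step 3. The total potential is positive

We have $\|\hat g-\delta\|_{W^{2,p}(\Omega)}+\|\hat\pi\|_{W^{1,p}(\Omega)}=O(\eta)$. Since $p>n$, the same bound holds in $C^1\times C^0$. Hence
$$\|V\|_{L^p(\Omega)}+\|\beta\|_{L^\infty(\partial N)}=O(\eta),\qquad dv_{\hat g}=(1+O(\eta))\,dx\ \text{ on }\Omega.\tag{7}$$

For any data with $h=g-\delta$ small, the coordinate formulas for $\mu$ and $J$ give
$$|\mu-\operatorname{div}_0U(g)|\le C\big(|h||\partial^2h|+|\partial h|^2+|\pi|^2\big),\qquad|J-\operatorname{div}_0\pi|\le C\big(|h||\partial\pi|+|\partial h||\pi|\big).$$
The right sides are $O(\eta^2)=o(\varepsilon)$ in $L^1$, both for $(g,\pi)$ on $A$ and for $(\hat g,\hat\pi)$ on $\Omega$. So (4) gives $\|\operatorname{div}_0\pi\|_{L^1(A)}=o(\varepsilon)$, and then (6) gives
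$$\|\operatorname{div}_0\hat\pi\|_{L^1(\Omega)}=o(\varepsilon),\qquad\|\hat J\|_{L^1(\Omega)}=o(\varepsilon).\tag{8}$$
Also $|\hat k|^2=O(\eta^2)$ on $\Omega$, and $U(\hat g)=0$ near $\partial N$. By (7), (8), the divergence theorem and (5),
$$\int_\Omega V\,dv_{\hat g}=\int_\Omega\operatorname{div}_0U(\hat g)\,dx+o(\varepsilon)=-c_nE\,\varepsilon+o(\varepsilon).$$

Near $\partial_\pm N$ the metric is Euclidean. On $\partial_\pm N$ we therefore have $\nu=\pm\xi$, $H=0$ and $\operatorname{tr}_{\partial N}\hat k=-\hat\pi(\xi,\xi)$. Thus $\beta=-\hat\pi(\xi,\nu)$ on both components. Apply the divergence theorem to $\hat\pi(\xi,\cdot)$ on $\Omega$. By (8) and (5),
$$\int_{\partial N}\beta=-\int_{|x|=1}\pi(\xi,x)+o(\varepsilon)=c_n|P|\,\varepsilon+o(\varepsilon).$$
Adding the last two displays, with $\kappa:=c_n(|P|-E)>0$, we obtain
$$\int_\Omega V\,dv_{\hat g}+\int_{\partial N}\beta=\kappa\varepsilon+o(\varepsilon).\tag{9}$$

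### Step 4. The Poincaré inequality

Let $u\in H^1(N)$. On $\Omega$ write $u=a+w$, where $a$ is constant and $\int_\Omega w\,dx=0$. Put $z=\|\partial w\|_{L^2(\Omega)}$. The Euclidean Poincaré, Sobolev and trace inequalities on the fixed manifold $\Omega$ give
$$\|w\|_{L^{2p/(p-1)}(\Omega)}+\|w\|_{L^2(\partial N)}\le Cz .$$
Expand $u^2=a^2+2aw+w^2$, and use (7), (9) and Hölder's inequality. For large $\lambda$, independently of $u$,
$$\begin{aligned}\int_\Omega\big(b|\nabla u|^2+Vu^2\big)dv_{\hat g}+\int_{\partial N}\beta u^2
&\ \ge\ \tfrac b2z^2+\big(\kappa\varepsilon+o(\varepsilon)\big)a^2-C\eta\big(|a|z+z^2\big)\\
&\ \ge\ \tfrac b4z^2+\tfrac12\kappa\varepsilon\,a^2 .\end{aligned}$$
The last step uses $C\eta|a|z\le\frac b8z^2+\frac{2C^2}b\eta^2a^2$ and $\eta^2=o(\varepsilon)$.

On the remaining region $M_\lambda$ we have $V>0$ pointwise, by Lemma 4. Hence $Q(u)>0$ for every $u\ne0$, and Lemma 3 proves Theorem 2. ∎

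## 4. The compact obstruction and the proof of Theorem 1

The following result is due to Andersson and Metzger [AM] for $n=3$ and to Eichmair [E1, E2] for $n\le7$. See [AEM, Theorem 3.3], and also [EGM, §2].

**Theorem A.** *Let $(N,g,k)$ be smooth, compact, connected and oriented, with $3\le n\le7$. Suppose that $\partial_+N$ and $\partial_-N$ are nonempty and that $\beta>0$. Then $N$ contains a smooth closed embedded stable MOTS $\Sigma$ homologous to $\partial_+N$.*

Being a stable MOTS means that $H_\Sigma+\operatorname{tr}_\Sigma k=0$ for a unit normal field $\nu_\Sigma$, and that some smooth function $\varphi>0$ on $\Sigma$ satisfies
$$-\Delta\varphi+2\langle W,\nabla\varphi\rangle+\Big(\operatorname{div}W-|W|^2+\tfrac12R_\Sigma-\mu-J(\nu_\Sigma)-\tfrac12\big|\mathrm{II}+k|_\Sigma\big|^2\Big)\varphi\ge0.\tag{10}$$
Here $\mathrm{II}$ is the second fundamental form of $\Sigma$, and $W$ is the tangent field dual to $k(\nu_\Sigma,\cdot)$.

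Call a compact connected oriented $n$-manifold $N$, with $\partial N=\partial_+N\sqcup\partial_-N$, a *torical band* if some continuous map $F:N\to T^{n-1}$ has nonzero degree on $\partial_+N$. The total degree on $\partial N$ is zero, so $\partial_-N$ is then nonempty too.

**Proposition 5** (compare [L, EGM]). *For $3\le n\le7$, no torical band carries strict data.*

*Proof.* We use induction on $n$. Suppose that a torical band $N$ has strict data. The MOTS given by Theorem A has a component $\Sigma$ on which $F$ has nonzero degree.

Following Galloway and Schoen [GS], put $Y=W-\nabla\log\varphi$. Dividing (10) by $\varphi$ and using $\mu>|J|$ gives $\frac12R_\Sigma>|Y|^2-\operatorname{div}Y$. So for all nonzero $u\in H^1(\Sigma)$,
$$\int_\Sigma\Big(|\nabla u|^2+\tfrac12R_\Sigma u^2\Big)>\int_\Sigma|\nabla u+uY|^2\ge0 .$$
By Lemma 3 with $k=0$ and $b=1$, the manifold $\Sigma$ has a metric $\gamma$ with $R_\gamma>0$.

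If $n=3$, then $\Sigma$ is a sphere by the Gauss–Bonnet theorem. This is a contradiction, since every map $S^2\to T^2$ has degree zero.

If $n>3$, homotope $F|_\Sigma$ to a smooth map $(F',\vartheta):\Sigma\to T^{n-2}\times\mathbb R/\mathbb Z$ such that $0$ is a regular value of $\vartheta$. Then $F'$ has nonzero degree on $S=\vartheta^{-1}(0)$. For a positive integer $l$, let
$$N'=\{(x,s)\in\Sigma\times[-l,l]:\ \vartheta(x)=s \bmod 1\},\qquad\partial_\pm N'=\{s=\pm l\}\cong S .$$
This is a compact region in a covering of $\Sigma$, and one of its components is a torical band of dimension $n-1$. Give $N'$ the lifted metric $\gamma$ and the tensor
$$k'=\frac{\Lambda s}{(n-2)\,l}\,\gamma,\qquad\text{where }\Lambda>\max_S|H_S|\text{ is fixed}.$$
Then $\mu'\ge\frac12R_\gamma$, $\ |J'|=\Lambda|d\vartheta|/l$, and $\beta'=H+\Lambda>0$. For large $l$ these data are strict, which contradicts the induction hypothesis. ∎

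**Proof of Theorem 1.** Suppose that $E<|P|$. By Theorem 2, $N=M_\lambda\cup\Omega$ carries strict data. The removed ball is convex, so the inclusion $\Omega\subset T^{n-1}\times[-2,2]$ extends to a continuous map on $N$ that sends $M_\lambda$ into the closed ball. Composing with the projection to $T^{n-1}$ gives a map of degree $\pm1$ on $\partial_+N$. If $N$ is orientable, this contradicts Proposition 5.

Otherwise lift the strict data to the orientation cover of $N$, which contains two copies of $\Omega$. Map one copy by the inclusion, map the other to the centre of the ball, and extend over the rest with values in the closed ball. The resulting map to $T^{n-1}$ has degree $\pm1$ on the preimage of $\partial_+N$. This again contradicts Proposition 5. ∎

**Remark (several ends).** The same proof applies to each end when $M$ has finitely many asymptotically flat ends. Truncate the other ends at large coordinate spheres, on which $H+\operatorname{tr}_{\partial N}k>0$, and assign these spheres to $\partial_+N$. In Lemma 4, solve for $v$ on a slightly larger compact region; the boundary inequality persists for small $t$. The extra spheres add nonnegative terms to $Q$. They are mapped into the ball, so they do not change the degree.

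**Sources of ideas.** Compactifying to a torus is Lohkamp's idea. Proposition 5 combines [GS] with the dimension descent of Schoen and Yau [SY1], in the language of Gromov's bands [G]. Conformal changes were used to obtain the strict dominant energy condition by Lohkamp [L] and by Jaracz [J]. Lemma 4 replaces Jaracz's nonlinear equation with an explicit subsolution. Rescaling to a fixed annulus is standard in gluing constructions [CS]. Solving a divergence equation by integration along curves is classical; see [MOT] for its use with the constraint equations.
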